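\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\BS}{B_{\mathrm{BS}}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Adiabatic limit and Weil--Brezin transform]
{Adiabatic Limit, Weil--Brezin Transform,\\ and Geometric Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D50, 58J05}

\begin{document}

\begin{abstract}
Consider a Lagrangian torus fibration $M\to B$ over a complete base, with a
prequantum line bundle $L$ and a compatible almost complex structure $J$
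invariant along the fibers. The manifold $M$ may be non-compact. Yoshida
attached to each Bohr--Sommerfeld point a section of $L^{\otimes N}$ which
concentrates on the corresponding fiber in the adiabatic limit. For integrable
$J$, under a technical condition, these sections form an orthogonal basis of the
holomorphic $L^2$-sections. For general $J$ they are asymptotically annihilated
by the Spin$^c$ Dirac operator. We give a short proof of both theorems. It rests
on a unitary isomorphism between $L^2(M,L^{\otimes N})$ and a sum of copies of
$L^2(\R^n)$, one for each Bohr--Sommerfeld point, which is obtained without
computing the action of $\pi_1(B)$. We also relax the technical condition to a
bound on the volumes of the fibers, so that it disappears when $M$ is compact.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short, self-contained proof of the two main theorems of
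Yoshida \cite{Y}, which relate the K\"ahler and Spin$^c$ quantizations of a
Lagrangian torus fibration to its real quantization. All fibrations are
non-singular and have compact connected fibers. Their total spaces need not be
compact.

\subsection{Background and motivation}

Geometric quantization \cite{Ko,Sn} builds a Hilbert space out of the sections
of a prequantum line bundle, once a polarization has been chosen. A K\"ahler
structure leads to the holomorphic $L^2$-sections. A Lagrangian torus fibration
leads to one line for each Bohr--Sommerfeld fiber, that is, for each fiber
carrying a non-zero parallel section. If only an almost complex structure is
available, the Spin$^c$ Dirac operator takes the place of $\bar\partial$. On a
compact fibration its index is the number of Bohr--Sommerfeld fibers
\cite{An,FFY,HKY}.

One can explain such equalities by degenerating the complex structure and
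following the holomorphic sections. Baier--Mour\~ao--Nunes \cite{BMN} did this
for abelian varieties and Baier--Florentino--Mour\~ao--Nunes \cite{BFMN} for
toric varieties. Chan--Suen \cite{CS} treated semi-flat K\"ahler fibrations with
a Lagrangian section over compact complete bases. Yoshida \cite{Y} allowed any
complete base, required no Lagrangian section, and included non-integrable almost
complex structures. For compact $M$, Hattori--Yamashita \cite{HY} proved spectral
convergence of the $\bar\partial$-Laplacians along such degenerations.

\subsection{Main theorems}

Let $\pi\colon(M,\omega)\to B$ be a Lagrangian torus fibration whose base is
connected, $n$-dimensional and complete (see Section~\ref{s:model}). Let
$(L,\nabla)$ be a Hermitian line bundle with a unitary connection of curvature
$-2\pi\ii\omega$, and fix an integer $N\ge1$. Denote by $\BS$ the set of
$b\in B$ such that $L^{\otimes N}|_{\pi^{-1}(b)}$ has a parallel section of unit
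length, and fix such a section $\delta_b$.

Let $J$ be a compatible almost complex structure which is \emph{invariant along
the fibers}, meaning that the Hamiltonian flows of local action coordinates
preserve it. Put $g=\omega(\cdot,J\cdot)$, $V=\ker d\pi$ and $H=JV$. The
adiabatic family of \cite[Section~4.3]{Y} is
\[
J^t=tJ\ \text{ on }H,\qquad J^t=t^{-1}J\ \text{ on }V\qquad(t>0),
\]
with metrics $g^t=t\,g|_H\oplus t^{-1}g|_V$. Let $D^t$ be the Spin$^c$ Dirac
operator of $(M,N\omega,J^t)$ with coefficients in $L^{\otimes N}$. We apply it
only to sections of $L^{\otimes N}$, where it is given by
\[
D^ts=\sqrt2\,(\nabla s)^{0,1}.
\]
The type and the pointwise norm of this form are taken with respect to $J^t$ and
$Ng^t$. All integrals over $M$ use the Liouville measure.

We say that sections $\sigma^t$ \emph{converge to the delta-function section on}
$\pi^{-1}(b)$ if
\begin{equation}\label{delta}
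\lim_{t\to\infty}\int_M\Bigl\langle s,\frac{\sigma^t}{\norm{\sigma^t}_{L^1}}
\Bigr\rangle=\int_{\pi^{-1}(b)}\langle s,\delta_b\rangle\,|dy|
\end{equation}
for every continuous $L^2$-section $s$ of $L^{\otimes N}$. Here $|dy|$ is the
invariant density of mass one on the fiber. Continuity gives a meaning to the
right-hand side; in \cite{Y}, smoothness is a standing assumption.

\begin{Theorem}\label{main1}
Suppose that $J$ is integrable and that the $g$-volumes of the fibers are
bounded. Then every $J^t$ is integrable, and for each $t>0$ the space of
$J^t$-holomorphic $L^2$-sections of $L^{\otimes N}$ has a complete orthogonal
system $\{\vartheta^t_b\}_{b\in\BS}$ such that $\vartheta^t_b$ converges to the
delta-function section on $\pi^{-1}(b)$.
\end{Theorem}

This contains \cite[Theorem~1.1]{Y}. The technical condition there is that the
Gram matrix of the angular vector fields, denoted by $Y+XY^{-1}X$, be constant.
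In that case all fibers have the same volume.

\begin{Theorem}\label{main2}
Whether or not $J$ is integrable, there are orthogonal families
$\{\tilde\vartheta^t_b\}_{b\in\BS}$, $t>0$, of smooth $L^2$-sections of
$L^{\otimes N}$ such that, for each $b$,
\begin{enumerate}
\item $\tilde\vartheta^t_b$ converges to the delta-function section on
$\pi^{-1}(b)$;
\item $\norm{D^t\tilde\vartheta^t_b}_{L^2}\to0$ as $t\to\infty$. More precisely,
\[
\norm{D^t\tilde\vartheta^t_b}_{L^2}=O\bigl(t^{-n/4-1/2}\bigr),\qquad
\norm{D^t\tilde\vartheta^t_b}_{L^2}\big/\norm{\tilde\vartheta^t_b}_{L^2}
=O\bigl(t^{-1/2}\bigr).
\]
\end{enumerate}
\end{Theorem}

This is \cite[Theorem~1.2]{Y}, with a rate of convergence added.

The sections we construct are Yoshida's, apart from a cut-off in the second
theorem (see Remark~\ref{r:cutoff}). The plan of expanding along the fibers and
summing over $\pi_1(B)$ is also his. The proof becomes short for three reasons.

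First, each Fourier mode along the fibers has an intrinsic description, so
$\pi_1(B)$ must permute the modes (Lemma~\ref{l:modes}). Nothing more about this
action is needed. This removes the explicit lift to the line bundle and the
transformation laws of \cite[Lemmas~2.27, 3.5, 3.16 and~3.17]{Y}.

Second, Parseval's identity then gives a unitary transform
(Proposition~\ref{p:WB}). Convergence, orthogonality and completeness of the
theta series all follow from it, and \eqref{delta} becomes a statement about
approximate identities on $\R^n$. No series has to be estimated.

Third, in a frame adapted to $H\oplus V$, integrability is read off from one Lie
bracket (Lemma~\ref{l:int}). This takes the place of the computation with the
Levi-Civita connection in \cite[Appendix~B]{Y}.

These tools have precedents. For a torus, our transform is that of Weil and
Brezin \cite{We,Br}. It is used in \cite{BMN} for the same purpose, and
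Kirwin--Uribe \cite{KU} have a version for the Kodaira--Thurston manifold. The
closest relative is the fiberwise Fourier transform used by Chan--Suen \cite{CS},
which turns $\bar\partial$ into a Witten differential on a covering of the base.
The operators describing the modes are Kostant's prequantum operators \cite{Ko}.
The bracket criterion appears in a different frame in \cite[Section~2.4]{HY},
and convex potentials and concentration arguments like those of
Section~\ref{s:integrable} are used in \cite{BFMN}. We use no result of \cite{Y}.
Beyond elementary facts, we rely only on the Arnold--Liouville theorem and on
elliptic regularity.

Section~\ref{s:unfold} constructs the transform, and Section~\ref{s:dirac}
computes $D^t$ on a Fourier mode. Theorem~\ref{main1} is proved in
Section~\ref{s:integrable} and Theorem~\ref{main2} in
Section~\ref{s:nonintegrable}.

\subsection{Notations}

Replacing $(\omega,L)$ by $(N\omega,L^{\otimes N})$ preserves the hypotheses and
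the family $J^t$. It changes norms by constant factors, which cancel in
\eqref{delta}. We therefore take $N=1$ from now on.

We write $u\cdot v=\sum_ju_jv_j$, also for complex vectors, and $T^n=\R^n/\Z^n$.
The \emph{standard model} is $M_0=\R^n\times T^n$ with coordinates $(x,y)$, the
form $\omega_0=\sum_jdx_j\wedge dy_j$, and the trivial Hermitian line bundle
$L_0$ with connection $d-2\pi\ii\,x\cdot dy$. Sections of $L_0$ are regarded as
functions, and $e_m=e^{2\pi\ii\,m\cdot y}$ for $m\in\Z^n$. Hermitian products
are linear in the first variable.

\section{Unfolding the fibration and its sections}\label{s:unfold}

\subsection{The standard model}\label{s:model}

The Arnold--Liouville theorem \cite{Du} says that, locally over $B$, the
fibration is symplectomorphic to $(U\times T^n,\omega_0)\to U$ with $U\subset\R^n$
open. The resulting \emph{action coordinates} $x$ on $B$ are locally unique up to
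$\mathrm{GL}_n(\Z)\ltimes\R^n$. The base is \emph{complete} if the developing map
of this affine structure is bijective. Equivalently, there is a covering map
$q\colon\R^n\to B$ whose local inverses are action coordinates. Its deck group
$\Gamma\cong\pi_1(B)$ acts freely and properly on $\R^n$ by volume-preserving
affine maps.

The following normal form is known; compare \cite{Du}, \cite[Corollary~2.25]{Y}
and the local version in \cite[Section~4]{HKY}.

\begin{Lemma}\label{l:model}
After composing $q$ with a translation, the pullback of $(M,\omega,L,\nabla)$ by
$q$ is isomorphic over $\R^n$ to the standard model.
\end{Lemma}

\begin{proof}
The Hamiltonian flows of $x_1,\dots,x_n$ make $q^*M$ a principal $T^n$-bundle
over $\R^n$, which is necessarily trivial. In a trivialization we have
$\iota_{\partial_{y_j}}\omega=-dx_j$. So the closed form $\omega-\omega_0$ has
zero contraction with every $\partial_{y_j}$. It therefore comes from $\R^n$ and
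equals $d(u(x)\cdot dx)$ for some $u\colon\R^n\to\R^n$. Replacing $y$ by $y-u(x)$
gives $\omega=\omega_0$.

Now $L\otimes L_0^{-1}$ is flat, hence determined by its holonomy. It is thus
isomorphic to the trivial Hermitian bundle with connection
$d-2\pi\ii\,c\cdot dy$ for some $c\in\R^n$. Then $L$ has the connection
$d-2\pi\ii(x+c)\cdot dy$, and we replace $x$ by $x+c$.
\end{proof}

Consequently $\Gamma$ acts on $M_0$ and $L_0$, preserving $\omega_0$, the
Hermitian metric, the connection and the pullback of each $J^t$. We write
$\gamma s$ for the induced action on sections, and identify sections of $L$ with
$\Gamma$-invariant sections of $L_0$. An integral over $M$ is an integral over
$F\times T^n$ against $dx\,dy$, where $F\subset\R^n$ is any Borel fundamental
domain for $\Gamma$. We can choose $F$ to contain a neighborhood of any given
point.

The local parallel sections over $\{x\}\times T^n$ are the multiples of
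$e^{2\pi\ii\,x\cdot y}$. Hence $q^{-1}(\BS)=\Z^n$. Choose one point of $\Z^n$
above each $b\in\BS$, and call it $b$ as well. Then
\begin{equation}\label{orbits}
\text{each $m\in\Z^n$ is uniquely of the form $\gamma b$, with $\gamma\in\Gamma$
and $b\in\BS$.}
\end{equation}
We may take $\delta_b$ to be the restriction of $e_b$ to $\{b\}\times T^n$.
Another choice differs by a constant phase, which can be absorbed into
$\vartheta^t_b$ and $\tilde\vartheta^t_b$.

\subsection{The Weil--Brezin transform}

\begin{Lemma}\label{l:modes}
For $\gamma\in\Gamma$ and $m\in\Z^n$ there is a smooth function $u$ on $\R^n$
with $|u|=1$ such that $\gamma(fe_m)=u\,(f\circ\gamma^{-1})\,e_{\gamma m}$ for
every function $f$ on $\R^n$.
\end{Lemma}

\begin{proof}
An affine function $\ell$ on $\R^n$ has the Hamiltonian vector field
$X_\ell=\sum_j(\partial_{x_j}\ell)\,\partial_{y_j}$. Put
$K_\ell=\nabla_{X_\ell}+2\pi\ii\,\ell$. Since $\gamma$ preserves $\omega_0$ and
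$\nabla$, we have $\gamma K_\ell\gamma^{-1}=K_{\ell\circ\gamma^{-1}}$. For
$\ell=\xi\cdot(x-m)$,
\[
K_\ell=\xi\cdot(\partial_y-2\pi\ii\,m).
\]
So a smooth section is a function of $x$ times $e_m$ exactly when it is
annihilated by every $K_\ell$ with $\ell(m)=0$. It follows that
$\gamma e_m=u(x)e_{\gamma m}$, and $|u|=1$ because $\gamma$ preserves the metric.
\end{proof}

For a section $s$ of $L$, define its Fourier coefficients by
$s_m(x)=\int_{T^n}s\,\overline{e_m}\,dy$.

\begin{Proposition}\label{p:WB}
The map $s\mapsto(s_b)_{b\in\BS}$ is a unitary isomorphism
\[
L^2(M,L)\longrightarrow\bigoplus_{b\in\BS}L^2(\R^n).
\]
Let $W_b\colon L^2(\R^n)\to L^2(M,L)$ be the restriction of its inverse to the
summand of index $b$. Then
\begin{equation}\label{series}
W_bf=\sum_{\gamma\in\Gamma}\gamma(fe_b)\quad\text{in }L^2_{\mathrm{loc}}(M_0),
\end{equation}
and, for every fundamental domain $F$,
\begin{equation}\label{L1}
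\int_F|f|\,dx\le\norm{W_bf}_{L^1}\le\int_{\R^n}|f|\,dx .
\end{equation}
\end{Proposition}

\begin{proof}
Let $s\in L^2(M,L)$. Apply $\gamma$ to the expansion $s=\sum_ms_me_m$, which
converges in $L^2_{\mathrm{loc}}(M_0)$. Since $\gamma s=s$, Lemma~\ref{l:modes}
and the uniqueness of Fourier coefficients give
\begin{equation}\label{equiv}
s_{\gamma m}e_{\gamma m}=\gamma(s_me_m),\qquad
|s_{\gamma m}|=|s_m\circ\gamma^{-1}|.
\end{equation}
By Parseval's identity on the fibers and \eqref{orbits},
\[
\norm{s}_{L^2}^2=\sum_b\sum_\gamma\int_F|s_b(\gamma^{-1}x)|^2\,dx
=\sum_b\int_{\R^n}|s_b|^2\,dx .
\]
So the map is an isometry. If $f$ is continuous with compact support, the sum in
\eqref{series} is locally finite and defines a compactly supported section of
$L$. By Lemma~\ref{l:modes} and \eqref{orbits}, its image is $f$ in the summand
$b$ and zero in the others. Thus the isometry has dense range and is unitary.

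For general $f$, \eqref{equiv} shows that \eqref{series} is the Fourier expansion
of $W_bf$. The $L^1$-norm of a function on $T^n$ is at least the modulus of any
one Fourier coefficient, and at most the sum of the moduli of all of them. Hence,
for almost every $x$,
\[
|f(x)|\le\int_{T^n}|W_bf(x,y)|\,dy\le\sum_\gamma|f(\gamma^{-1}x)| .
\]
Integration over $F$ gives \eqref{L1}.
\end{proof}

\section{Integrability and the Dirac operator on a Fourier mode}\label{s:dirac}

\subsection{Almost complex structures}

On $M_0$, the bundle $H=JV$ is a $T^n$-invariant Lagrangian complement of $V$,
orthogonal to $V$. So it has a frame $h_1,\dots,h_n$ with
\[
h_j=\partial_{x_j}+\sum_kP_{jk}(x)\,\partial_{y_k},\qquad
Jh_j=\sum_kQ_{jk}(x)\,\partial_{y_k}.
\]
The real matrix $P$ is symmetric because $H$ is Lagrangian. The matrix $Q$ is
symmetric and positive definite because $Q_{jk}=\omega_0(h_k,Jh_j)=g(h_k,h_j)$.
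The vectors $\partial_{y_j}$ have Gram matrix $Q^{-1}$, so the fiber over $x$ has
volume $(\det Q(x))^{-1/2}$. The $(0,1)$-vectors of $J^t$ are spanned by
\[
Z_j=h_j+\ii J^th_j=\partial_{x_j}+\sum_k\Omega^t_{jk}\,\partial_{y_k},
\qquad\Omega^t=P+\ii tQ .
\]

\begin{Lemma}\label{l:int}
The structure $J^t$ is integrable if and only if
$\partial_{x_j}\Omega^t_{kl}=\partial_{x_k}\Omega^t_{jl}$ for all $j,k,l$. This
condition does not depend on $t$.
\end{Lemma}

\begin{proof}
The bracket
$[Z_j,Z_k]=\sum_l(\partial_{x_j}\Omega^t_{kl}-\partial_{x_k}\Omega^t_{jl})\,
\partial_{y_l}$
is vertical, and no non-zero combination of $Z_1,\dots,Z_n$ is vertical. So the
bracket is of type $(0,1)$ only when it vanishes. The real and imaginary parts of
the condition concern $P$ and $Q$ separately.
\end{proof}

\subsection{The Dirac operator}

For a smooth function $f$ on $\R^n$ and $b\in\BS$ we have
\begin{equation}\label{w}
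\nabla_{Z_j}(fe_b)=w_je_b,\qquad
w=\grad f-2\pi\ii\,f\,\Omega^t(x)(x-b),
\end{equation}
where $\grad$ is the Euclidean gradient. The Hermitian Gram matrix of the $Z_j$
for $g^t$ is $2tQ$. Therefore $|D^t(fe_b)|^2=t^{-1}\,w\cdot Q^{-1}\bar w$.

\begin{Lemma}\label{l:D}
Let $f\in L^2(\R^n)$ be smooth. Then
\begin{equation}\label{Dnorm}
\norm{D^tW_bf}_{L^2}^2=\frac1t\int_{\R^n}w\cdot Q^{-1}\bar w\,dx
\end{equation}
whenever the right-hand side is finite. Here $D^tW_bf$ is taken in the sense of
distributions.
\end{Lemma}

\begin{proof}
Apply $D^t$ to \eqref{series} term by term. The coefficients of $D^t$ and $g^t$
do not depend on $y$. So, by Lemma~\ref{l:modes}, the term $D^t\gamma(fe_b)$ is
$e_{\gamma b}$ times a form independent of $y$, and distinct terms are orthogonal
on every fiber. Since $D^t$ commutes with $\Gamma$, their squared norms over
$F\times T^n$ add up to $\int_{\R^n}|D^t(fe_b)|^2\,dx$. The series therefore
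converges in $L^2(F\times T^n)$ for every $F$, and its sum has the stated norm.
\end{proof}

\section{The integrable case}\label{s:integrable}

In this section $J$ is integrable. By Lemma~\ref{l:int}, so is every $J^t$.

\subsection{Definition and properties of $\vartheta^t_b$}

By Lemma~\ref{l:int} and the symmetry of $\Omega^t$, the one-form
$\bigl(\Omega^t(x)(x-b)\bigr)\cdot dx$ is closed. Write its primitive vanishing
at $b$ as $\theta_b+\ii t\psi_b$, where $\theta_b$ and $\psi_b$ are real and
independent of $t$. For a unit vector $v$ and $\rho\ge0$,
\begin{equation}\label{psi}
\psi_b(b+\rho v)=\int_0^\rho r\;v\cdot Q(b+rv)v\,dr .
\end{equation}
By \eqref{w}, the solutions of $w=0$ are the constant multiples of
\[
f^t_b=e^{2\pi\ii\theta_b}\,e^{-2\pi t\psi_b}.
\]
When $f^t_b\in L^2(\R^n)$, we define
\[
\vartheta^t_b=W_bf^t_b .
\]

\begin{Proposition}\label{p:basis}
Fix $t>0$. The sections $\vartheta^t_b$, for those $b$ with $f^t_b\in L^2(\R^n)$,
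form a complete orthogonal system of the $J^t$-holomorphic $L^2$-sections of $L$.
\end{Proposition}

\begin{proof}
They are non-zero and orthogonal by Proposition~\ref{p:WB}. By Lemma~\ref{l:D}
they solve $D^t\vartheta^t_b=0$ weakly, so they are smooth and holomorphic by
elliptic regularity.

Let $s$ be a holomorphic $L^2$-section. The coefficients of $\nabla_{Z_j}$ do not
depend on $y$, so $\nabla_{Z_j}s=0$ implies $\nabla_{Z_j}(s_be_b)=0$. Hence
$s_b=c_bf^t_b$ for a constant $c_b$, which must vanish unless $f^t_b\in L^2$.
Proposition~\ref{p:WB} now gives $s=\sum_bW_bs_b=\sum_bc_b\vartheta^t_b$ in $L^2$.
\end{proof}

Under Yoshida's condition $Q$ is constant. Then
$\psi_b=\frac12(x-b)\cdot Q(x-b)$, so $|f^t_b|$ is a Gaussian and the next lemma
is obvious. Its proof is needed only for our weaker hypothesis.

\begin{Lemma}\label{l:volume}
If the volumes of the fibers are bounded, then $e^{-t\psi_b}\in L^1(\R^n)$ for
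all $t>0$ and all $b$. In particular, every $f^t_b$ is in $L^2(\R^n)$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{l:int} and the Poincar\'e lemma, $Q$ is the Hessian of a strictly
convex function $\varphi$. Put $\xi=\grad\varphi$. Then
\[
\psi_b(x)=\varphi(b)-\varphi(x)+(x-b)\cdot\xi(x),
\]
since both sides vanish at $b$ and have the same differential. For every unit
vector $v$, convexity gives $\varphi(b+v)\ge\varphi(x)+(b+v-x)\cdot\xi(x)$, that
is, $\psi_b(x)\ge v\cdot\xi(x)+\varphi(b)-\varphi(b+v)$. Thus
$\psi_b\ge|\xi|-C$ for a constant $C$. The map $x\mapsto\xi(x)$ is injective, and
by hypothesis its Jacobian $\det Q$ is at least some $c>0$. Therefore
\[
\int_{\R^n}e^{-t\psi_b}\,dx\le c^{-1}e^{tC}\int_{\R^n}e^{-t|\xi|}\,d\xi<\infty.
\qedhere
\]
\end{proof}

\subsection{Adiabatic-type limit}

The following lemma does not involve $J$ and will be used for both theorems.

\begin{Lemma}\label{l:delta}
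Let $a$ and $\psi$ be continuous functions on $\R^n$ with $|a|\le1$, $a(b)=1$ and
$\psi(b)=0$. Suppose that $\psi$ is real, that
$\inf_{|x-b|\ge\varepsilon}\psi>0$ for every $\varepsilon>0$, and that
$e^{-t_0\psi}\in L^1$ for some $t_0>0$. Then $W_b(ae^{-t\psi})$, $t\ge t_0$,
converges to the delta-function section on $\pi^{-1}(b)$.
\end{Lemma}

\begin{proof}
Put $\mu_t=e^{-t\psi}/\int e^{-t\psi}$. Fix $\varepsilon>0$ and let
$2c=\inf_{|x-b|\ge\varepsilon}\psi$. The denominator of $\mu_t$ is at least
$e^{-ct}\operatorname{vol}\{\psi<c\}$. On $\{|x-b|\ge\varepsilon\}$ the numerator
is at most $e^{-2c(t-t_0)}e^{-t_0\psi}$, and
$e^{-t_0\psi}\in L^1\cap L^\infty\subset L^2$. So $\mu_t\to0$ on that set, both
in $L^1$ and in $L^2$. As $\int\mu_t=1$, it follows that
\begin{equation}\label{approx}
\int_{\R^n}k\,\mu_t\,dx\longrightarrow k(b)
\quad\text{for every $k\in L^\infty\cup L^2$ which is continuous at $b$.}
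\end{equation}
Choose $F$ containing a neighborhood of $b$. By \eqref{L1}, and by \eqref{approx}
with $k=|a|\,1_F$, we get $\norm{W_b(a\mu_t)}_{L^1}\to1$.

If $s$ is a continuous $L^2$-section, then $s_b$ is continuous and lies in
$L^2(\R^n)$. By unitarity, and by \eqref{approx} with $k=s_b\bar a$,
\[
\int_M\langle s,W_b(a\mu_t)\rangle=\int_{\R^n}s_b\,\bar a\,\mu_t\,dx
\longrightarrow s_b(b)=\int_{\pi^{-1}(b)}\langle s,\delta_b\rangle\,|dy| .
\]
Since $W_b(ae^{-t\psi})$ is a positive multiple of $W_b(a\mu_t)$, the quotient of
these two limits is \eqref{delta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
By Lemma~\ref{l:volume}, $\vartheta^t_b$ is defined for all $b$ and $t$. By
Proposition~\ref{p:basis}, these sections form a complete orthogonal system.
Formula \eqref{psi} shows that $\psi_b$ increases strictly along each ray from
$b$, so that $\inf_{|x-b|\ge\varepsilon}\psi_b=\min_{|x-b|=\varepsilon}\psi_b>0$.
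Apply Lemma~\ref{l:delta} with $a=e^{2\pi\ii\theta_b}$ and $\psi=2\pi\psi_b$.
\end{proof}

\begin{Example}
Let $M=T^{2n}$, with $\Gamma=\Z^n$ acting by
$(\gamma s)(x,y)=e^{2\pi\ii\,\gamma\cdot y}s(x-\gamma,y)$, and let $\Omega^t$ be
constant in $x$. Then \eqref{series} is the classical theta series
\[
\vartheta^t_0=\sum_{\gamma\in\Z^n}
e^{\pi\ii(x-\gamma)\cdot\Omega^t(x-\gamma)+2\pi\ii\,\gamma\cdot y}.
\]
\end{Example}

\begin{Example}
Theorem~\ref{main1} needs some hypothesis besides integrability. Take $M=M_0$,
$n=1$, $P=0$ and $Q=e^{-x^2}$. Every $\psi_b$ is bounded, so by
Proposition~\ref{p:basis} there is no non-zero holomorphic $L^2$-section.
\end{Example}

\section{The non-integrable case}\label{s:nonintegrable}

Now $J$ is any compatible almost complex structure invariant along the fibers.
As in \cite[Section~5]{Y}, we freeze the coefficients of \eqref{w} at $b$. Fix a
smooth compactly supported function $\chi\colon\R^n\to[0,1]$ equal to $1$ near
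$0$. With $z=x-b$, define
\[
\tilde f^t_b(x)=\chi(z)\,e^{\pi\ii\,z\cdot\Omega^t(b)z},\qquad
\tilde\vartheta^t_b=W_b\tilde f^t_b .
\]

\begin{proof}[Proof of Theorem~\ref{main2}]
These sections are smooth, because the sum \eqref{series} is locally finite. They
are orthogonal by Proposition~\ref{p:WB}. Assertion (1) is Lemma~\ref{l:delta}
with $a=\chi(z)e^{\pi\ii\,z\cdot P(b)z}$ and $\psi=\pi\,z\cdot Q(b)z$.

For $f=\tilde f^t_b$, formula \eqref{w} reads
\[
w=\bigl[\grad\chi(z)+2\pi\ii\,\chi(z)\bigl(\Omega^t(b)-\Omega^t(x)\bigr)z\bigr]
\,e^{\pi\ii\,z\cdot\Omega^t(b)z}.
\]
On the support of $\chi(z)$ the matrix $Q^{-1}$ is bounded. For $t\ge1$ the
bracket is $O(t|z|^2)$ there, since $\grad\chi$ vanishes near $0$ and
$\Omega^t(b)-\Omega^t(x)=O(t|z|)$. Lemma~\ref{l:D} and the substitution
$z\mapsto z/\sqrt t$ give
\[
\norm{D^t\tilde\vartheta^t_b}_{L^2}^2
\le Ct\int_{\R^n}|z|^4e^{-2\pi t\,z\cdot Q(b)z}\,dz=C'\,t^{-1-n/2}.
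\]
The same substitution gives
$\norm{\tilde\vartheta^t_b}_{L^2}^2=\norm{\tilde f^t_b}_{L^2}^2\ge c\,t^{-n/2}$
for $t\ge1$, with $c>0$. This proves (2).
\end{proof}

\begin{Remark}\label{r:cutoff}
The sections in \cite[Section~5]{Y} correspond to $\chi\equiv1$. For them,
orthogonality and (1) follow from the same proof. The integrand of \eqref{Dnorm},
including the factor $1/t$, becomes
\[
4\pi^2\Bigl(t^{-1}\bigl|(P(x)-P(b))z\bigr|_x^2
+t\,\bigl|(Q(x)-Q(b))z\bigr|_x^2\Bigr)e^{-2\pi t\,z\cdot Q(b)z},
\qquad|v|_x^2=v\cdot Q(x)^{-1}v .
\]
Suppose that this is integrable for one value of $t$. Then its integral over
$|z|\ge1$ decays exponentially as $t\to\infty$, and its integral over $|z|\le1$
is estimated as above. So (2) holds for these sections too.

Without such an assumption the cut-off is needed. Take $M=M_0$, $n=2$, $P=0$,
$Q=\operatorname{diag}(1,e^{x_1^4})$ and $b=0$. With $\chi\equiv1$,
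\[
|D^t\tilde\vartheta^t_0|^2
=4\pi^2t\,x_2^2\,e^{-x_1^4}\bigl(e^{x_1^4}-1\bigr)^2e^{-2\pi t|x|^2},
\]
which is integrable for no $t$. Thus the estimate for the uncut sections in
\cite[Theorem~5.3]{Y} requires a growth condition on $J$. The existence statement
\cite[Theorem~1.2]{Y} requires none, by Theorem~\ref{main2}.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{An} J.~E. Andersen, Geometric quantization of symplectic manifolds with
respect to reducible non-negative polarizations, \emph{Comm. Math. Phys.}
\textbf{183} (1997), 401--421.

\bibitem{BFMN} T.~Baier, C.~Florentino, J.~M. Mour\~ao and J.~P. Nunes, Toric
K\"ahler metrics seen from infinity, quantization and compact tropical amoebas,
\emph{J. Differential Geom.} \textbf{89} (2011), 411--454.

\bibitem{BMN} T.~Baier, J.~M. Mour\~ao and J.~P. Nunes, Quantization of abelian
varieties: distributional sections and the transition from K\"ahler to real
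polarizations, \emph{J. Funct. Anal.} \textbf{258} (2010), 3388--3412,
arXiv:0907.5324.

\bibitem{Br} J.~Brezin, Harmonic analysis on nilmanifolds, \emph{Trans. Amer.
Math. Soc.} \textbf{150} (1970), 611--618.

\bibitem{CS} K.~Chan and Y.-H. Suen, Geometric quantization via SYZ transforms,
arXiv:1808.07305.

\bibitem{Du} J.~J. Duistermaat, On global action-angle coordinates, \emph{Comm.
Pure Appl. Math.} \textbf{33} (1980), 687--706.

\bibitem{FFY} H.~Fujita, M.~Furuta and T.~Yoshida, Torus fibrations and
localization of index~I, arXiv:0804.3258.

\bibitem{HKY} M.~D. Hamilton, Y.~Karshon and T.~Yoshida, Integral-integral affine
geometry, geometric quantization, and Riemann--Roch, arXiv:2411.10348.

\bibitem{HY} K.~Hattori and M.~Yamashita, Spectral convergence in geometric
quantization --- the case of non-singular Lagrangian fibrations,
arXiv:1912.07994.

\bibitem{KU} W.~D. Kirwin and A.~Uribe, Theta-functions on the Kodaira--Thurston
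manifold, arXiv:0712.4016.

\bibitem{Ko} B.~Kostant, Quantization and unitary representations, in
\emph{Lectures in Modern Analysis and Applications III}, Lecture Notes in Math.
170, Springer, 1970, 87--208.

\bibitem{Sn} J.~\'Sniatycki, \emph{Geometric Quantization and Quantum Mechanics},
Springer, 1980.

\bibitem{We} A.~Weil, Sur certains groupes d'op\'erateurs unitaires, \emph{Acta
Math.} \textbf{111} (1964), 143--211.

\bibitem{Y} T.~Yoshida, Adiabatic limit, theta function, and geometric
quantization, \emph{SIGMA} \textbf{20} (2024), 065, 52 pages, arXiv:1904.04076.

\end{thebibliography}

\end{document}
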